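\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\CMZV}{\mathsf{CMZV}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfk}{{\boldsymbol{k}}}
\newcommand{\bfs}{{\boldsymbol{s}}}
\newcommand{\bfeps}{{\boldsymbol{\varepsilon}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\Li}{Li}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title{\bf Ap\'ery-Type Series and a Signed Yamamoto Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In this paper, we give a short proof of the theorem of Xu and Zhao that Ap\'ery-type series with multiple $t$-harmonic sums are, up to a specified power of $i$, rational linear combinations of colored multiple zeta values of level 4 and of a specified weight. We extend Yamamoto's integral for harmonic sums from the cube $(0,1)^w$ to the cube $(-1,1)^w$, so that it also encodes the parities of the summation indices. Ordering the variables by absolute value then splits each series into convergent iterated integrals. A single argument treats both the binomial and the inverse binomial series, with an arbitrary product of harmonic and $t$-harmonic sums. It needs neither regularization nor recursions for tails.

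\section{Introduction}
Series with central binomial coefficients have been studied intensively since Ap\'ery's work on $\ze(2)$ and $\ze(3)$. A basic problem is to decide which of them are values of multiple polylogarithms at roots of unity. Xu and Zhao \cite{XZ} settled this for two large families whose inner sums run over odd integers.

We first fix the notation. Write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and
\[
a_n:=\frac1{4^n}\binom{2n}{n}\qquad(n\in\N_0).
\]
A \emph{composition} $\bfk=(k_1,\dots,k_r)\in\N^r$ has \emph{weight} $|\bfk|=k_1+\dots+k_r$. We allow $r=0$, and we write $1_r$ and $2_r$ for $r$ copies of $1$ and of $2$. The \emph{multiple harmonic sums} and \emph{multiple $t$-harmonic sums} are
\[
\ze_n(\bfk):=\sum_{n\ge n_1>\dots>n_r>0}\ \prod_{j=1}^r\frac1{n_j^{k_j}},\qquad
t_n(\bfk):=\sum_{n\ge n_1>\dots>n_r>0}\ \prod_{j=1}^r\frac1{(2n_j-1)^{k_j}}.
\]
The star sums $\ze_n^\star(\bfk)$ and $t_n^\star(\bfk)$ run over $n\ge n_1\ge\dots\ge n_r>0$ instead. All four equal $1$ when $r=0$. By a \emph{harmonic product of weight $v$} we mean a finite product $H_n$ of sums of these four kinds whose compositions have total weight $v$. Finally, $\CMZV_w^4$ is the $\Q$-span of the \emph{colored multiple zeta values} (CMZVs) of level 4 and weight $w$,
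\[
\Li_\bfk(z_1,\dots,z_r):=\sum_{n_1>\dots>n_r>0}\frac{z_1^{n_1}\cdots z_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},
\qquad |\bfk|=w,\quad z_j^4=1,\quad (k_1,z_1)\ne(1,1).
\]

Our goal is a simple proof of the main theorem of Xu and Zhao \cite[Thm.~9.6 and Cor.~9.8]{XZ}. It states that for all $m,p\in\N$ and every composition $\bfk$,
\begin{align}
\sum_{n=0}^\infty a_n\frac{t_n(2_{p-1})\,t_n^\star(\bfk)}{(2n+1)^m}&\in i\,\CMZV^4_{2p+m+|\bfk|-2},\label{XZ1}\\
\sum_{n=1}^\infty \frac{\ze_{n-1}(2_{p-1})\,t_n^\star(\bfk)}{a_n\,n^{m+1}}&\in \CMZV^4_{2p+m+|\bfk|-1},\label{XZ2}
\end{align}
and that for $p=1$ the same holds with $t_n(\bfk)$ in place of $t_n^\star(\bfk)$. (See Remark~\ref{re-zero} for the term $n=0$.) In Thm.~\ref{thm-main} we prove such inclusions for every harmonic product.

The proof in \cite{XZ} combines the expansions of all powers of $\arcsin x$ with an identity for $t$-star sums in one variable $x$. The terms of that identity may diverge as $x\to1$, so a shuffle regularization, a limit lemma and an induction on the depth are required. Xu and Zhao later found other proofs, based on Akhilesh's method of tails \cite{Akh}: one for inverse binomial series \cite[\S4]{XZa} and one for binomial series \cite[\S5]{XZb}. These give more general results, including some for $a_n^{\pm2}$. They use a separate recursion for each kind of summation index, and they determine the power of $i$ by a case analysis of the resulting blocks of 1-forms. For other integral methods for binomial sums, see Au \cite{Au}, Ablinger et al.\ \cite{ABRS} and Zhou \cite{Zhou}.

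Our method comes from Yamamoto \cite{Yam}, who wrote harmonic star sums as integrals over zigzag regions of $(0,1)^w$ and cut these regions into simplices. Integrals of his type have already been applied to Ap\'ery-type star sums in \cite[\S3]{XZc}, and summing a series under an integral representation of its harmonic factor is also the starting point of \cite[\S9]{XZ}. What we add is a third endpoint, $-1$, next to Yamamoto's $0$ and $1$. It absorbs all parity conditions. The binomial coefficients then enter only through two classical Taylor series, and the power of $i$ can be read off from those series.

Section~\ref{sec-lemmas} contains two elementary lemmas on finite sums, and section~\ref{sec-main} the proof of the theorem. In section~\ref{sec-square}, which is not needed for that proof, the same change of variables gives the explicit formula \cite[Thm.~6.3]{XZ} without Fourier--Legendre series. We end with a question.

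\section{Two preliminary lemmas}\label{sec-lemmas}
For $N,w\in\N$ and $\bfeps=(\eps_1,\dots,\eps_w)\in\{0,1,-1\}^w$ we put, with $0^0=1$,
\[
S_N(\bfeps):=\sum_{N=N_1\ge\dots\ge N_w>N_{w+1}=0}\ \prod_{j=1}^w\frac{\eps_j^{\,N_j-N_{j+1}}}{N_j}.
\]
This is zero if $\eps_w=0$. The first lemma is a form of the usual stuffle argument.

\begin{lem}\label{lem-span}
Let $H_n$ be a harmonic product of weight $v$, let $m\in\N$ and put $w=v+m$. Then the sequence $N\mapsto H_{\lfloor N/2\rfloor}/N^m$ is a $\Q$-linear combination of the sequences $N\mapsto S_N(\bfeps)$ with $\bfeps\in\{0,\pm1\}^w$.
\end{lem}
\begin{proof}
As $l$ runs from $1$ to $\lfloor N/2\rfloor$, the numbers $2l$ and $2l-1$ run over the even integers in $[1,N]$ and the odd integers in $[1,N)$, respectively. Multiply out $H_{\lfloor N/2\rfloor}/N^m$, and write every power in a denominator as a product of equal factors. Up to a fixed power of $2$ we get
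\[
\sum\frac1{M_1\cdots M_w},
\]
summed over the tuples in $\N^w$ with maximum $N$ that satisfy a certain list of conditions. Each condition prescribes the parity of an entry, or a relation $=$, $\le$ or $<$ between two entries. The list does not depend on $N$, because $m\ge1$ makes $N$ itself one of the entries.

Sort each tuple as $N=N_1\ge\dots\ge N_w$ and put $N_{w+1}=0$. Each gap $d=N_j-N_{j+1}$ has one of three types: zero, odd, or positive even. The types of the $w$ gaps determine the parities of the $N_j$ and all equalities among them. Hence they determine how many rearrangements of $(N_1,\dots,N_w)$ satisfy the conditions. Our sum is therefore an integer combination of sums of $1/(N_1\cdots N_w)$ with prescribed gap types. It remains to insert the indicator functions of the three types,
\[
0^d,\qquad \frac{1^d-(-1)^d}2,\qquad \frac{1^d+(-1)^d}2-0^d,
\]
and to expand their product.
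\end{proof}

The next lemma is Yamamoto's formula \cite[Thm.~1.2]{Yam} when no $\eps_j$ equals $-1$, and his proof carries over.

\begin{lem}\label{lem-int}
Suppose $\eps_w\ne0$. Put $y_{w+1}=0$ and
\[
D(\bfeps):=\{(y_1,\dots,y_w)\in(-1,1)^w:\ y_j\text{ lies strictly between $y_{j+1}$ and $\eps_j$ for all $j$}\}.
\]
Then for all $N\in\N$ we have
\begin{equation}\label{eq-int}
S_N(\bfeps)=\eps_w\int_{D(\bfeps)}y_1^{N-1}\,dy_1\prod_{j=2}^w\frac{dy_j}{|y_j-\eps_{j-1}|}.
\end{equation}
\end{lem}
\begin{proof}
The mean value of $y^{M-1}$ on the interval between $x$ and $\eps$ is
\[
\frac{x^M-\eps^M}{M(x-\eps)}=\sum_{L=1}^M\frac{\eps^{M-L}}{M}\,x^{L-1}.
\]
Use this with $(x,\eps,M,L)=(y_{j+1},\eps_j,N_j,N_{j+1})$ to integrate out $y_j$, for $j=1,\dots,w-1$ in turn. The last integration, together with the sign $\eps_w$, gives $\int_0^{\eps_w}y^{N_w-1}dy=\eps_w^{N_w}/N_w$. For $N=1$ the integrand is positive and the integral equals $1$, which justifies Fubini's theorem for every $N$.
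\end{proof}

\section{General product variant of Ap\'ery-type series}\label{sec-main}
Put $\ta=du/u$ and $\tx_\xi=du/(\xi-u)$, and let $\Omega$ be the $\Q$-span of $\ta,\tx_{1},\tx_{-1},\tx_i,\tx_{-i}$. We write $\int_0^1\omega_1\cdots\omega_w$ for the integral of $\omega_1(u_1)\cdots\omega_w(u_w)$ over $0<u_1<\dots<u_w<1$. The only fact about CMZVs that we need is their standard integral expression \cite[\S2.1]{Zhao}: if $\xi_j^4=1$ and $(k_1,\xi_1)\ne(1,1)$, then
\[
\int_0^1\tx_{\xi_r}\ta^{k_r-1}\cdots\tx_{\xi_1}\ta^{k_1-1}
=\Li_\bfk\Big(\frac1{\xi_1},\frac{\xi_1}{\xi_2},\dots,\frac{\xi_{r-1}}{\xi_r}\Big),
\]
and the integral converges absolutely. Call $\omega_1\cdots\omega_w$ \emph{admissible} if $\omega_1$ has no pole at $0$ and $\omega_w$ has no pole at $1$. By linearity, an admissible word in $w$ forms from $\Omega$ has an absolutely convergent integral, whose value lies in $\CMZV_w^4$.

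We use the half-angle substitution $y=2\sigma u/(1+u^2)$, where $\sigma=\pm1$ is the sign of $y$. The map $u\mapsto|y|$ is an increasing bijection of $(0,1)$, and $y\mp\sigma=\mp\sigma(1\mp u)^2/(1+u^2)$. Hence
\begin{equation}\label{eq-forms}
\frac{dy}{\sqrt{1-y^2}}=\sigma i\,(\tx_i-\tx_{-i}),\qquad
\frac{dy}{y-\eps}=\tx_i+\tx_{-i}+
\begin{cases}
\ta,&\eps=0,\\
-2\tx_1,&\eps=\sigma,\\
-2\tx_{-1},&\eps=-\sigma.
\end{cases}
\end{equation}

\begin{thm}\label{thm-main}
For any harmonic product $H_n$ of weight $v$ and any $m\in\N$, we have
\[
\sum_{n=0}^\infty\frac{a_nH_n}{(2n+1)^m}\in i\,\CMZV^4_{v+m},\qquad
\sum_{n=1}^\infty\frac{H_n}{a_n\,n^{m+1}}\in\CMZV^4_{v+m+1}.
\]
\end{thm}
\begin{proof}
For $|y|<1$ we have the classical expansions
\[
g_0(y):=\frac1{\sqrt{1-y^2}}=\sum_{n=0}^\infty a_ny^{2n},\qquad
g_1(y):=\frac{\arcsin y}{\sqrt{1-y^2}}=\sum_{n=1}^\infty\frac{y^{2n-1}}{2n\,a_n},
\]
which follow from $(1-y^2)g_q'-yg_q=q$. Fix $q\in\{0,1\}$, write $g_q(y)=\sum_{N\ge1}b_Ny^{N-1}$ and put $w=v+m$. Up to a power of $2$, the two series of the theorem are $\sum_Nb_NH_{\lfloor N/2\rfloor}/N^m$ for $q=0$ and $q=1$. By Lemma~\ref{lem-span} it suffices to show, for $\eps_w\ne0$, that
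\begin{equation}\label{eq-key}
\sum_{N=1}^\infty b_NS_N(\bfeps)
=\eps_w\int_{D(\bfeps)}g_q(y_1)\,dy_1\prod_{j=2}^w\frac{dy_j}{|y_j-\eps_{j-1}|}
\ \in\ i^{q+1}\,\CMZV^4_{w+q}.
\end{equation}
The partial sums of $g_q$ are bounded in absolute value by $|g_q|$. So the equality will follow from Lemma~\ref{lem-int} and dominated convergence, once we know that the integral converges absolutely.

If $q=1$, write $\arcsin y_1=\int_0^{y_1}dy_0/\sqrt{1-y_0^2}$. This adds a variable $y_0$ lying between $y_1$ and $0$, so there are $w+q$ variables in all. By a \emph{chamber} we mean a subset of $(-1,1)^{w+q}$ obtained by fixing the sign $\sigma_j$ of each $y_j$ and a strict ordering of the $|y_j|$. These data decide whether $y_j$ lies between $y_{j+1}$ and any given one of $0,1,-1$. Thus, up to a null set, the domain of integration is a finite disjoint union of chambers.

On each of these chambers, substitute $y_j=2\sigma_ju_j/(1+u_j^2)$. Up to sign, the integral becomes an iterated integral of $w+q$ forms, arranged in increasing order of $|y_j|$. By \eqref{eq-forms}, the $q+1$ forms with $j\le1$ lie in $i\Omega$ and have no pole at $0$ or $1$. The form of $y_j$ with $j\ge2$ lies in $\Omega$. Since $y_{j-1}$ is between $y_j$ and $\eps_{j-1}$, we see that
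\begin{itemize}
\item if this form has a pole at $0$, then $\eps_{j-1}=0$, so $|y_{j-1}|<|y_j|$ and the form is not the first;
\item if it has a pole at $1$, then $\eps_{j-1}=\sigma_j$, so $|y_{j-1}|>|y_j|$ and the form is not the last.
\end{itemize}
The word is therefore admissible. Its integral converges absolutely and lies in $i^{q+1}\CMZV^4_{w+q}$. Summing over the chambers proves \eqref{eq-key}, and with it the theorem.
\end{proof}

\begin{cor}\label{cor-XZ}
The inclusions \eqref{XZ1} and \eqref{XZ2} hold for all $m,p\in\N$ and every composition $\bfk$. They also hold with $t_n(\bfk)$ in place of $t_n^\star(\bfk)$.
\end{cor}
\begin{proof}
Both versions of \eqref{XZ1} are cases of Thm.~\ref{thm-main}. For \eqref{XZ2}, first insert
\[
\ze_{n-1}(2_{p-1})=\sum_{j=0}^{p-1}\frac{(-1)^j}{n^{2j}}\,\ze_n(2_{p-1-j}),
\]
which is the coefficient of $z^{p-1}$ in $\prod_{l<n}(1+z/l^2)=(1+z/n^2)^{-1}\prod_{l\le n}(1+z/l^2)$.
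\end{proof}

\begin{re}\label{re-zero}
In \cite{XZ} the sum \eqref{XZ1} starts at $n=1$. This makes no difference unless $p=1$ and $\bfk=\emptyset$, and in that case the term $n=0$ has to be included. Indeed, for $m=1$ the sum without it is $\pi/2-1$, which is not in $i\,\CMZV_1^4=\Q\pi+\Q\,i\log2$.
\end{re}

\begin{exa}
For $N=2n+1$ we have $t_n(1)/N=\frac12S_N(1,1)+\frac12S_N(-1,1)-S_N(0,1)$. Each of $D(1,1)$ and $D(0,1)$ is one chamber, while $D(-1,1)$ consists of the three chambers $0<y_1<y_2$, $0<-y_1<y_2$ and $0<y_2<-y_1$. For $y>0$ put $\omega=dy/\sqrt{1-y^2}$ and $\alpha_\eps=dy/|y-\eps|$. Then
\[
\sum_{n=0}^\infty\frac{a_nt_n(1)}{2n+1}
=\frac12\int_0^1\alpha_1\omega+\int_0^1\omega\alpha_{-1}+\frac12\int_0^1\alpha_{-1}\omega-\int_0^1\omega\alpha_0 .
\]
With $L=\frac\pi2\log2$ and Catalan's constant $G$, the four integrals are $L+2G$, $2L-2G$, $2G-L$ and $L$. The sum is $L\approx1.088793045$, in agreement with \cite[Example~9.9]{XZ}.
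\end{exa}

The two denominators in Thm.~\ref{thm-main} can be exchanged. Together, the two theorems give parts (i), (iii), (v) and (vii) of \cite[Question~10.1]{XZ}, which were first answered in \cite{XZa,XZb}.

\begin{thm}\label{thm-other}
For any harmonic product $H_n$ of weight $v$ and any $m\in\N$, we have
\[
\sum_{n=1}^\infty\frac{a_nH_n}{n^m}\in\CMZV^4_{v+m},\qquad
\sum_{n=0}^\infty\frac{H_n}{a_n(2n+1)^{m+1}}\in i\,\CMZV^4_{v+m+1}.
\]
\end{thm}
\begin{proof}
In the proof of Thm.~\ref{thm-main}, replace $g_0$ and $g_1$ by
\[
\frac{g_0(y)-1}y=\sum_{n=1}^\infty a_ny^{2n-1}\quad\text{and}\quad
\frac{g_1(y)}y=\sum_{n=0}^\infty\frac{y^{2n}}{(2n+1)a_n}.
\]
Only the form of $y_1$ changes. In the first case it becomes $-\tx_i-\tx_{-i}$, which has no pole at $0$ or $1$. In the second it becomes $dy/(y\sqrt{1-y^2})=\ta$, which is not the first form because $|y_0|<|y_1|$. So the words remain admissible, and one factor $i$ disappears.
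\end{proof}

\section{A series involving squares of central binomial coefficients}\label{sec-square}
For $\bfs=(s_1,\dots,s_d)\in\N^d$ with $s_1\ge2$, consider the alternating multiple $t$-value
\[
t(\bfs;-1,1_{d-1}):=\sum_{n=0}^\infty(-1)^{n+1}\frac{t_n(s_2,\dots,s_d)}{(2n+1)^{s_1}}.
\]
The following formulas were obtained in \cite[Thm.~6.3]{XZ} from the Fourier--Legendre expansions of an elliptic integral and of $\log^m(x)/\sqrt x$. We start instead from Wallis' integral, as in \cite[Thm.~9.10]{XZ}, and expand in powers of $u$.

\begin{thm}
For any $m\in\N_0$ we have
\begin{align*}
\sum_{n=0}^\infty\frac{a_n^2}{(2n+1)^{m+1}}
&=\frac4\pi\sum_{k=0}^m\sum_{n=0}^\infty(-1)^n\frac{t_n(1_k)\,t^\star_{n+1}(1_{m-k})}{(2n+1)^2}\\
&=-\frac2\pi\sum_{d=1}^{m+1}\ \sum_{\substack{\bfs\in\N^d,\ s_1\ge2\\|\bfs|=m+2}}2^d\,t(\bfs;-1,1_{d-1}).
\end{align*}
\end{thm}
\begin{proof}
Let $y=2u/(1+u^2)$ with $0\le u<1$, and put $F_m=\sum_{n\ge0}a_ny^{2n+1}/(2n+1)^{m+1}$. Then $F_0=\arcsin y=2\arctan u$, and for $m\ge1$
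\[
dF_m=F_{m-1}\frac{dy}y=F_{m-1}\Big(1+2\sum_{j=1}^\infty(-u^2)^j\Big)\frac{du}u.
\]
Hence $F_m=2\sum_{n\ge0}(-1)^nc_m(n)u^{2n+1}/(2n+1)$, where
\[
c_0(n)=1,\qquad c_m(n)=\frac{c_{m-1}(n)}{2n+1}+2\sum_{l=0}^{n-1}\frac{c_{m-1}(l)}{2l+1}.
\]
In particular $c_m(n)=O(\log^m(n+2))$, so we may integrate term by term. Wallis' formula $a_n=\frac2\pi\int_0^1y^{2n}dy/\sqrt{1-y^2}$ now gives
\[
\sum_{n=0}^\infty\frac{a_n^2}{(2n+1)^{m+1}}=\frac2\pi\int_0^1F_m\frac{du}u
=\frac4\pi\sum_{n=0}^\infty\frac{(-1)^nc_m(n)}{(2n+1)^2}.
\]
For $C_n=\sum_mc_m(n)z^m$, the recursion reads $(1-\frac z{2n+1})C_n=1+2z\sum_{l<n}\frac{C_l}{2l+1}$. The right side is $1$ for $n=0$ and $(1+\frac z{2n-1})C_{n-1}$ for $n\ge1$. Therefore
\[
C_n=\frac1{1-z/(2n+1)}\prod_{j=1}^n\frac{1+z/(2j-1)}{1-z/(2j-1)}.
\]
Expanding numerators and denominators separately, we get $c_m(n)=\sum_kt_n(1_k)t_{n+1}^\star(1_{m-k})$, which is the first formula. Expanding each quotient by $\frac{1+x}{1-x}=1+2\sum_{s\ge1}x^s$, we get the second.
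\end{proof}

\section{Concluding remarks and a question}
The proof of Thm.~\ref{thm-main} is effective: listing the gap types and the chambers writes each series as an explicit combination of convergent CMZVs. It depends on the fact that the generating functions $g_q$ are built from the forms in \eqref{eq-forms}. The generating function of $a_n^2$ is a complete elliptic integral, so the proof does not cover the general series with $a_n^{\pm2}$ studied in \cite{XZa,XZb}.

\begin{qu}
Is there an analogue of \eqref{eq-key} for the series with $a_n^{\pm2}H_n$, in which every chamber again gives an admissible word?
\end{qu}

\end{document}
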